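# Exact spatial growth and high moments of the stochastic wave equation with multiplicative white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $\partial_t^2u=\varkappa^2\partial_x^2u+\sigma(u)\dot W$ on the line, where $\dot W$ is space–time white noise, $\sigma$ is Lipschitz continuous, and $|\sigma(z)/z|\to\lambda>0$ as $|z|\to\infty$. This includes the hyperbolic Anderson model. We prove that, at every fixed time $t>0$, almost surely,
$$\log\sup_{|x|\le R}u_t(x)\sim\Big(\frac{3\lambda^2t^2}{8\varkappa}\log R\Big)^{1/3}\qquad(R\to\infty),$$
and that the same holds for $-u$. We also find the exact asymptotics of the high moments, uniformly in time, and of both tails of $u_t(x)$. The constants come from a sharp inequality for the deterministic wave equation with a time-dependent potential.

## 1. Introduction and main results

Let $W$ be a white noise on $\mathbf R_+\times\mathbf R$, and consider the stochastic wave equation
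$$\frac{\partial^2}{\partial t^2}u_t(x)=\varkappa^2\frac{\partial^2}{\partial x^2}u_t(x)+\sigma(u_t(x))\dot W(t,x)\qquad(t>0,\ x\in\mathbf R).\tag{1.1}$$
Here $\varkappa>0$ is the wave speed and $\sigma:\mathbf R\to\mathbf R$ is Lipschitz continuous. The initial position $u_0$ is bounded and uniformly continuous, the initial velocity $v_0$ is bounded and measurable, and both are nonrandom.

Let $U$ denote d'Alembert's solution of the equation without noise. The mild form of (1.1) is
$$u_t(x)=U(t,x)+\frac1{2\varkappa}\int_{\{0<s<t,\ |y-x|<\varkappa(t-s)\}}\sigma(u_s(y))\,W(\mathrm ds\,\mathrm dy).\tag{1.2}$$
It has a unique continuous solution, whose moments are bounded on $[0,T]\times\mathbf R$ for every $T$; see Walsh [19], Chapter 3. Throughout the paper we assume that
$$\lambda:=\lim_{|z|\to\infty}\Big|\frac{\sigma(z)}z\Big|\in(0,\infty)\qquad\text{and}\qquad\inf_{x\in\mathbf R}|\sigma(u_0(x))|>0.\tag{1.3}$$
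The second condition rules out a solution that rests forever at a zero of $\sigma$. The main example is the *hyperbolic Anderson model*, where $\sigma(z)=\lambda z$, $u_0\equiv1$ and $v_0\equiv0$.

Conus, Joseph and Khoshnevisan [9] studied the growth of $\sup_{|x|\le R}u_t(x)$ for the stochastic *heat* equation. Their method converts high moments into tail estimates, and uses localization to treat distant points as independent trials. For the parabolic Anderson model they found that the logarithm of the supremum has order $(\log R)^{2/3}$. X. Chen [8] later identified the exact constant, and Pu [18] has recently done the same for the spatial minimum. These sharp results rest on the Feynman–Kac formula and on other special features of the parabolic equation.

Less is known for the wave equation. Conus, Joseph, Khoshnevisan and Shiu [10] showed that the supremum has order $(\log R)^{1/2}$ when $\sigma$ is bounded away from $0$ and $\infty$. They also bounded the $k$th moment Lyapunov exponent by a multiple of $k^{3/2}$. For linear $\sigma$, the second moment is explicit (L. Chen and Dalang [6]), and lower bounds of order $k^{3/2}$ are due to Hu and Wang [14] and to L. Chen, Guo and Song [7]. Dalang and Mueller [11] had earlier found the order of the exponents for smooth noise in dimension three. The constants in these upper and lower bounds do not match.

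Exact asymptotics were obtained by Balan, L. Chen and X. Chen [2] for noise that does not depend on time. To the best of our knowledge, the exact asymptotics of the high moments, tails and peaks of (1.1) have remained open, even for linear $\sigma$. We determine all three.

Our first theorem describes the peaks. A statement that contains the symbol $\pm$ holds for each of the two signs.

**Theorem 1.1.** *Fix $t>0$ and define $\alpha_*:=(3\lambda^2t^2/(8\varkappa))^{1/3}$.*

(1) *With probability one,*
$$\lim_{R\to\infty}\frac1{(\log R)^{1/3}}\log\sup_{|x|\le R}\big(\pm u_t(x)\big)=\alpha_*.$$

(2) *For every $\alpha\in(0,\alpha_*)$, with probability one,*
$$\lim_{R\to\infty}\frac1{\log R}\log\operatorname{Leb}\Big\{x\in[-R,R]:\pm u_t(x)>e^{\alpha(\log R)^{1/3}}\Big\}=1-\Big(\frac\alpha{\alpha_*}\Big)^3.$$

Thus the negative peaks are as tall as the positive ones on this scale, even when the initial data are positive. Theorem 1.1 follows from the next result, in which $X^\pm:=\max(\pm X,0)$.

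**Theorem 1.2.** *For every $t_0>0$, uniformly in $t\ge t_0$ and $x\in\mathbf R$,*
$$\lim_{k\to\infty}\frac1{t\,k^{3/2}}\log\mathrm E\big[(u_t(x)^\pm)^k\big]=\frac\lambda{3\sqrt{2\varkappa}}.\tag{1.4}$$
*Moreover, for every $t>0$, uniformly in $x\in\mathbf R$,*
$$\lim_{s\to\infty}\frac1{s^3}\log\mathrm P\{\pm u_t(x)>e^s\}=-\frac{8\varkappa}{3\lambda^2t^2}.\tag{1.5}$$

Because (1.4) is uniform in time, the upper and lower $k$th moment Lyapunov exponents are both asymptotic to $\lambda k^{3/2}/(3\sqrt{2\varkappa})$.

The constants come from a deterministic problem: how fast can a potential of given $L^2$ norm make a wave grow? For static potentials, the answer is Keller's bound [15] on the lowest eigenvalue of a Schrödinger operator. For the heat equation, an energy estimate reduces time-dependent potentials to static ones. That reduction fails for the wave equation, where an oscillating potential can create growth by resonance. Our third theorem shows that static potentials are nevertheless optimal, up to a polynomial factor.

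**Theorem 1.3.** *Let $\rho\in L^2((0,t)\times\mathbf R)$, and let $w$ solve $\partial_s^2w=\partial_y^2w+\rho w$ with $w(0,\cdot)=1$ and $\partial_sw(0,\cdot)=0$. Define $\mathcal A:=(\frac3{16}t^2\|\rho\|_{L^2}^2)^{1/3}$. Then, for a universal constant $C$,*
$$\sup_{y\in\mathbf R}|w(t,y)|\le C(1+\mathcal A)^{3/2}e^{\mathcal A}.$$
*If $\rho(s,y)=2\mu^2\operatorname{sech}^2(\mu y)$ with $\mu>0$, then $\mathcal A=\mu t$ and $w(t,0)\ge\frac13e^{\mathcal A}$.*

We now outline the proofs and indicate what is borrowed.

The passage from moments to tails to peaks follows [9]. The new work is in the moments. For the upper bound we localize the equation to cells of size proportional to $k^{-1/2}$. In such a cell the noise is weak, and the drift representation of Föllmer [12] and Boué and Dupuis [4] reduces the estimate to the deterministic problem. For the lower bound we steer the solution by a feedback control that imitates the potential $2\mu^2\operatorname{sech}^2(\mu y)$. The same profile governs the upper tail of the heat equation; see Kolokolov and Korshunov [16] and Gaudreau Lamarre, Lin and Tsai [13].

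The deterministic inequality is proved with an entropy built from a solution and an adjoint solution. Such pairings are familiar from the relative entropy method [17]. We weight the entropy by a monotone function whose transport produces a good term, in the spirit of Bony's interaction functional [3] and Alinhac's ghost weight [1]. We have not seen the resulting functional, or the sharp inequality, elsewhere.

We write $\|X\|_k:=(\mathrm E|X|^k)^{1/k}$. The Burkholder–Davis–Gundy inequality, with the constant of Carlen and Krée [5], and Minkowski's inequality give
$$\Big\|\int\Phi\,\mathrm dW\Big\|_p\le2\sqrt p\,\Big(\int\|\Phi(s,y)\|_p^2\,\mathrm ds\,\mathrm dy\Big)^{1/2}\tag{1.6}$$
for every predictable $\Phi$ and $p\ge2$.

## 2. A reduction and an energy inequality

The field $u_t(\varkappa x)$ solves (1.1) with unit speed and with $\sigma/\sqrt\varkappa$ in place of $\sigma$. We therefore assume from now on that $\varkappa=1$.

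Let $\mathcal C(t,x):=\{(s,y):0\le s\le t,\ |y-x|\le t-s\}$, and define
$$\mathcal G[g](t,x):=\frac12\int_{\mathcal C(t,x)}g\,\mathrm ds\,\mathrm dy,\qquad\mathcal I[\Phi](t,x):=\frac12\int_{\mathcal C(t,x)}\Phi\,\mathrm dW.$$
Then (1.2) reads $u=U+\mathcal I[\sigma(u)]$. Note also that $|U(t,x)|\le C_0(1+t)$ for a constant $C_0$.

For locally integrable $\rho$, let $w_\rho$ be the locally bounded solution of $w_\rho=1+\mathcal G[\rho w_\rho]$.

**Lemma 2.1.** *The value $w_\rho(t,x)$ depends continuously on $\rho\in L^1(\mathcal C(t,x))$, and $|w_\rho|\le w_{|\rho|}$. Suppose that $\rho\ge0$, that $B$ is a constant, and that $g$ is bounded on a cone $\mathcal C$. If $g\le B+\mathcal G[\rho g]$ on $\mathcal C$, then $g\le Bw_\rho$ on $\mathcal C$. The same holds with both inequalities reversed.*

*Proof.* The $n$th iterate of $g\mapsto\mathcal G[\rho g]$ is an integral over $n$ points that are ordered in time. Its norm on $L^\infty(\mathcal C)$ is therefore at most $(\frac12\|\rho\|_{L^1(\mathcal C)})^n/n!$. Hence $w_\rho$ is given by a convergent Neumann series, which yields the first two claims. For the others, iterate the assumed inequality; the remainder tends to zero. $\square$

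The next proposition is the main step of the paper. Write $\partial_\pm:=\partial_s\pm\partial_y$. The equation $\partial_s^2\varphi=\partial_y^2\varphi+\rho\varphi$ is equivalent to the system
$$\partial_-\varphi=\chi,\qquad\partial_+\chi=\rho\varphi.\tag{2.1}$$

**Proposition 2.2.** *Let $L,\ell>0$, and let $\rho\ge0$ be smooth with compact support in $(0,L)\times\mathbf R$. Let $(\varphi,\chi)$ solve (2.1) with $\varphi(0,y)=\chi(0,y)=\operatorname{sech}(y/\ell)$. Define $N(s):=\int(\varphi^2+\chi^2)(s,y)\,\mathrm dy$. Then*
$$N(L)\le N(0)\exp\Big(1+\frac{2L}3+\frac12\|\rho\|_{L^2}^2\Big).$$

*Proof.* Let $(p,q)$ solve the adjoint system
$$\partial_+p=-q,\qquad\partial_-q=-\rho p,\qquad p(L,\cdot)=\frac{\chi(L,\cdot)}{N(L)},\qquad q(L,\cdot)=\frac{\varphi(L,\cdot)}{N(L)}.$$
Integration along characteristics and Gronwall's inequality show that $\varphi,\chi,p,q$ are smooth. They also show that each lies between two positive multiples of $e^{-|y|/\ell}$ on $[0,L]\times\mathbf R$.

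Define
$$a:=\chi p,\qquad b:=\varphi q,\qquad\nu:=\rho\varphi p,\qquad\nu':=\chi q.$$
Then $\partial_+a=\nu-\nu'=-\partial_-b$, so that $\partial_s(a+b)+\partial_y(a-b)=0$. Consequently $\int(a+b)\,\mathrm dy$ is constant in time. It equals $1$ at time $L$. The function
$$\psi(s,y):=\int_{-\infty}^y(a+b)(s,y')\,\mathrm dy'$$
thus increases from $0$ to $1$ in $y$, and satisfies
$$\partial_y\psi=a+b,\qquad\partial_s\psi=b-a,\qquad\partial_-\psi=-2a.$$

Direct differentiation gives
$$\begin{aligned}
\partial_+\Big[a\log\frac\chi p\Big]&=(\nu-\nu')\log\frac\chi p+\nu+\nu',\\
\partial_-\Big[b\log\frac{\psi\varphi}q\Big]&=(\nu'-\nu)\log\frac{\psi\varphi}q+\nu+\nu'-\frac{2ab}\psi.
\end{aligned}$$
Put $r:=(\chi q/(\psi\varphi p))^{1/2}$. The sum of the two right-hand sides is
$$2\nu(1+\log r)+2\nu'(1-\log r)-\frac{2ab}\psi\le2\nu r+\frac{2\nu'}r-\frac{2ab}\psi.$$
Now $\nu r=\rho\sqrt{ab/\psi}$ and $\nu'/r=\sqrt{ab\psi}$. Furthermore,
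$$2\rho\sqrt{\frac{ab}\psi}-\frac{2ab}\psi\le\frac{\rho^2}2,\qquad2\sqrt{ab\psi}\le(a+b)\sqrt\psi=\frac23\,\partial_y\psi^{3/2}.$$
We have shown that
$$\partial_+\Big[a\log\frac\chi p\Big]+\partial_-\Big[b\log\frac{\psi\varphi}q\Big]\le\frac{\rho^2}2+\frac23\,\partial_y\psi^{3/2}.\tag{2.2}$$

Integrate (2.2) over $[0,L]\times[-n,n]$ and let $n\to\infty$. The lateral terms vanish, since $a$ and $b$ decay exponentially while the logarithms are $O(1+|y|)$. We obtain
$$\mathcal H(L)-\mathcal H(0)\le\frac12\|\rho\|_{L^2}^2+\frac{2L}3,\quad\text{where}\quad\mathcal H(s):=\int\Big(a\log\frac\chi p+b\log\frac{\psi\varphi}q\Big)\mathrm dy.$$

It remains to estimate the two endpoints. At time $L$ we have $\chi/p=\varphi/q=N(L)$. Since $\log\psi\le0$,
$$\mathcal H(L)\ge\log N(L)+\int(a+b)\log\psi\,\mathrm dy=\log N(L)-1.$$
At time $0$, the bound $\psi\le1$ and Jensen's inequality give
$$\mathcal H(0)\le\int\Big(a\log\frac{\chi^2}a+b\log\frac{\varphi^2}b\Big)\mathrm dy\le\log N(0).$$
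The last three displays prove the proposition. $\square$

We need the following pointwise form of this estimate.

**Corollary 2.3.** *There is a universal constant $C\ge1$ with the following property. If $\rho\in L^2(\mathbf R_+\times\mathbf R)$ vanishes for $s>L$, then*
$$\sup_{s\le2L,\ y\in\mathbf R}|w_\rho(s,y)|\le\Gamma_L\exp\Big(\frac14\|\rho\|_{L^2}^2\Big),\qquad\text{where}\quad\Gamma_L:=C(1+L)^{3/2}e^{L/3}.$$

*Proof.* By translation we may take $y=0$. By Lemma 2.1 we may assume that $\rho$ is as in Proposition 2.2. Take $\ell:=2L+1$ there, so that $N(0)=4\ell$.

With $f(y):=\operatorname{sech}(y/\ell)$, d'Alembert's formula gives
$$\varphi(s,y)=f(y+s)+\frac12\int_{y-s}^{y+s}f+\mathcal G[\rho\varphi](s,y).$$
If $|y|\le1$, it follows that $\varphi\ge\frac14+\mathcal G[\rho\varphi]$ on $\mathcal C(\ell,y)$, because $\operatorname{sech}2>\frac14$. Hence $w_\rho(\ell,y)\le4\varphi(\ell,y)$.

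For $s\le2L$ and $|y|\le1$ we also have $\mathcal C(s,0)\subset\mathcal C(\ell,y)$, and therefore $w_\rho(s,0)\le w_\rho(\ell,y)$. Squaring and integrating over $|y|\le1$, we find that
$$w_\rho(s,0)^2\le8\|\varphi(\ell,\cdot)\|_{L^2}^2.$$
After time $L$ the function $\chi$ is simply transported. Thus (2.1) gives $\|\varphi(\ell,\cdot)\|_{L^2}\le(1+\ell-L)\sqrt{N(L)}$. Now apply Proposition 2.2. $\square$

*Proof of Theorem 1.3.* We may assume that $\mathcal A>0$. Let $\theta:=2\mathcal A/t$. The function $w(s/\theta,y/\theta)$ corresponds to a potential with squared norm $\theta^{-2}\|\rho\|_{L^2}^2$ on the time interval $(0,2\mathcal A)$. Corollary 2.3 with $L=2\mathcal A$ gives the upper bound, since
$$\frac L3+\frac{\|\rho\|_{L^2}^2}{4\theta^2}=\frac{2\mathcal A}3+\frac{\mathcal A}3.$$

Next let $\rho=2\mu^2\operatorname{sech}^2(\mu y)$. Then $\int\rho^2\,\mathrm dy=16\mu^3/3$, so $\mathcal A=\mu t$. The function $g(s,y):=e^{\mu s}\operatorname{sech}(\mu y)$ solves $\partial_s^2g=\partial_y^2g+\rho g$. The free wave with the same initial data is at most $1+\pi/2<3$. Therefore $g\le3+\mathcal G[\rho g]$, and Lemma 2.1 gives $w_\rho(t,0)\ge\frac13e^{\mu t}$. $\square$

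## 3. Localization

We use localization in two ways. The first gives independence in space.

**Lemma 3.1.** *If $|x-x'|\ge2t$, then $u_t(x)$ and $u_t(x')$ are independent.*

*Proof.* This is the argument of [9], Lemma 4.4 and Appendix A. No truncation is needed here, because the wave kernel has compact support. By induction, every Picard iterate at $(t,x)$ is measurable with respect to the noise in $\mathcal C(t,x)$. So is their limit $u_t(x)$. The cones $\mathcal C(t,x)$ and $\mathcal C(t,x')$ overlap in a null set. $\square$

The second use is an estimate on a single space–time cell. Fix $L\ge1$ and define
$$D:=\{(s,y):0\le s\le2L,\ |y|\le3L-s\}.$$
This trapezoid contains the backward cone of each of its points.

**Lemma 3.2.** *There is a constant $B=B(L)$ such that, for all predictable $\Phi$ and all $p\ge8$,*
$$\Big\|\sup_D|\mathcal I[\Phi]|\Big\|_p\le B\sqrt p\,\sup_D\|\Phi\|_p.$$

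*Proof.* Set $\Phi=0$ off $D$, and normalize so that $\sup_D\|\Phi\|_p=1$. For $z,z'\in[0,2L]\times[-3L,3L]$, the symmetric difference of $\mathcal C(z)$ and $\mathcal C(z')$ has area at most $C(L)|z-z'|$.

Consider the $j$th dyadic grid in this rectangle. It has $O(4^j)$ pairs of neighboring points. By (1.6), the largest increment of $\mathcal I[\Phi]$ over these pairs has $L^p$ norm at most $C(L)\sqrt p\,4^{j/p}2^{-j/2}$. The series $\sum_j4^{j/p}2^{-j/2}$ is bounded uniformly in $p\ge8$. Since $\mathcal I[\Phi]$ vanishes at time $0$, chaining completes the proof. $\square$

**Lemma 3.3.** *Let $K\ge1$, and let $\varsigma$ be a Lipschitz function with $|\varsigma(z)|\le K+|z|$. Let $f$ be continuous and nonrandom on $D$, and let $v$ solve*
$$v=f+\sqrt{2/k}\ \mathcal I\big[\mathbf 1_{\{s\le L\}}\varsigma(v)\big]\qquad\text{on }D.$$
*There exists $k_0$, depending only on $L$, such that for all $k\ge k_0$,*
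$$\Big\|K+\sup_D|v|\Big\|_k\le3\Gamma_L\Big(K+\sup_D|f|\Big).$$

*Proof.* Put $M:=K+\sup_D|f|$ and $Y:=(K+\sup_D|v|)/M$. We assume that $k\ge4$.

*Step 1: a crude bound.* Let $g(s)$ be the supremum of $\|K+|v(s,y)|\|_{2k}$ over the time-$s$ section of $D$. By (1.6),
$$g(s)^2\le2M^2+32L\int_0^sg(r)^2\,\mathrm dr.$$
Gronwall's inequality and Lemma 3.2 then give $\|Y\|_{2k}\le B'$, where $B'>1$ depends only on $L$. With $A:=(B')^2$ we obtain
$$\mathrm E[Y^k;Y>A]\le A^{-k}\,\mathrm E[Y^{2k}]\le1.\tag{3.1}$$

*Step 2: stopping.* Let $\tau$ be the first time at which $K+|v|$ exceeds $AM$ in $D$. Define
$$\Phi:=\mathbf 1_D\mathbf 1_{\{s\le L\wedge\tau\}}\varsigma(v),\qquad\hat v:=f+\sqrt{2/k}\ \mathcal I[\Phi],\qquad\hat Y:=\frac{K+\sup_D|\hat v|}M.$$
Then $\hat v=v$ up to time $\tau$. Hence $|\Phi|\le\min(K+|\hat v|,AM)$, and $\hat Y=Y$ on the event $\{Y\le A\}$. It follows that
$$\mathrm E[Y^k;Y\le A]\le\mathrm Ee^F,\qquad\text{where}\quad F:=k\log(\hat Y\wedge A).\tag{3.2}$$

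*Step 3: a change of measure.* The random variable $F$ is bounded. Define $\mathrm dQ:=e^F\,\mathrm dP/\mathrm Ee^F$. Its density martingale is bounded away from $0$ and $\infty$. By martingale representation, this density equals $\exp(\int h\,\mathrm dW-\frac12\|h\|_{L^2}^2)$ for a predictable $h$ with $\mathrm E\|h\|_{L^2}^2<\infty$.

By Girsanov's theorem, $\tilde W:=W-h\,\mathrm ds\,\mathrm dy$ is a white noise under $Q$. Taking the $Q$-expectation of the logarithm of the density gives
$$\log\mathrm Ee^F=\mathrm E_Q\Big[F-\frac12\|h\|_{L^2}^2\Big].\tag{3.3}$$

Let $V$ be the field $\sqrt{2/k}\,\mathcal I[\Phi]$ computed with $\tilde W$ in place of $W$. Let $\rho:=\sqrt{2/k}\,|h|\mathbf 1_{\{s\le L\}}$. Since $\hat v=f+V+\sqrt{2/k}\,\mathcal G[\Phi h]$, we have
$$K+|\hat v|\le M+\sup_D|V|+\mathcal G\big[\rho\,(K+|\hat v|)\big]\qquad\text{on }D.$$
Lemma 2.1 and Corollary 2.3, applied pathwise, yield
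$$\hat Y\le\Big(1+\frac{\sup_D|V|}M\Big)\Gamma_L\exp\Big(\frac{\|h\|_{L^2}^2}{2k}\Big).$$
When we insert this in (3.3), the terms that involve $\|h\|_{L^2}^2$ cancel.

Lemma 3.2, applied under $Q$ with $p=8$, gives $\mathrm E_Q\sup_D|V|\le4ABM/\sqrt k$. By Jensen's inequality,
$$\mathrm Ee^F\le\Gamma_L^k\big(1+4AB/\sqrt k\big)^k\le(2\Gamma_L)^k$$
once $k\ge16A^2B^2$. Together with (3.1) and (3.2), this gives $\mathrm E[Y^k]\le1+(2\Gamma_L)^k\le(3\Gamma_L)^k$. $\square$

## 4. Moment estimates

In this section we prove the two halves of (1.4). Each half uses only a one-sided bound on $|\sigma(z)/z|$.

### 4.1. An upper bound

**Proposition 4.1.** *Suppose that $|\sigma(z)|\le\Lambda(K+|z|)$ for some $\Lambda>0$ and $K\ge1$. Then, for every $t_0>0$,*
$$\limsup_{k\to\infty}\ \sup_{t\ge t_0,\ x\in\mathbf R}\ \frac1{t\sqrt k}\log\Big\|\sup_{|y-x|\le1}|u_t(y)|\Big\|_k\le\frac\Lambda{3\sqrt2}.$$

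*Proof.* Fix $L\ge1$ and $k\ge k_0(L)$. Let $\theta:=\Lambda\sqrt{k/2}$ and $\varsigma:=\sigma/\Lambda$. The field $\bar u(s,y):=u_{s/\theta}(y/\theta)$ solves
$$\bar u=\bar U+\sqrt{2/k}\ \mathcal I[\varsigma(\bar u)].$$
Here $\bar U(s,y):=U(s/\theta,y/\theta)$, and $\mathcal I$ now refers to the rescaled white noise.

For integers $n\ge0$, switch the noise off at time $nL$ by setting
$$U_n:=\bar U+\sqrt{2/k}\ \mathcal I\big[\mathbf 1_{\{s\le nL\}}\varsigma(\bar u)\big].$$
Then $U_n=\bar u$ up to time $nL$. Afterwards $U_n$ is a free wave, so it obeys the parallelogram identity
$$U_n(nL+2r,y)=U_n(nL+r,y+r)+U_n(nL+r,y-r)-U_n(nL,y)\qquad(r\ge0).\tag{4.1}$$
Indeed, this identity holds for $\bar U$ and, almost everywhere before time $nL$, for the indicators of the four cones.

Let $D_{n,y}:=D+(nL,y)$, and define
$$M_n(y):=K+\sup_{[nL,(n+1)L]\times[y-L,y+L]}|U_n|,\qquad Y_n(y):=K+\sup_{D_{n,y}}|U_{n+1}|.$$
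Clearly $M_{n+1}(y)\le Y_n(y)$. By (4.1),
$$K+\sup_{D_{n,y}}|U_n|\le3\max_{j\in\{-2,0,2\}}M_n(y+jL).$$

On $D_{n,y}$ the field $U_{n+1}$ solves the equation of Lemma 3.3 with $f=U_n$. This function is independent of the noise after time $nL$. We apply the lemma conditionally on the earlier noise and obtain
$$\sup_y\|Y_n(y)\|_k\le9\Gamma_L\,3^{1/k}\sup_y\|M_n(y)\|_k\le27\Gamma_L\sup_y\|M_n(y)\|_k.$$
Since $M_0\le K+C_0(1+L/\theta)$, induction gives
$$\sup_y\|Y_n(y)\|_k\le(27\Gamma_L)^{n+1}\big(K+C_0(1+L/\theta)\big).$$

Take $n:=\lfloor\theta t/L\rfloor$. Then $Y_n(\theta x)$ dominates $|u_t|$ on $[x-L/\theta,x+L/\theta]$. An interval of length $2$ is covered by $\lceil\theta/L\rceil$ such intervals, and $\lceil\theta/L\rceil^{1/k}\to1$ as $k\to\infty$. The upper limit in the proposition is therefore at most
$$\frac\Lambda{\sqrt2}\cdot\frac{\log(27\Gamma_L)}L.$$
The second factor tends to $1/3$ as $L\to\infty$. $\square$

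### 4.2. A lower bound

**Proposition 4.2.** *Suppose that $|\sigma(z)|\ge\Lambda|z|$ whenever $|z|\ge K$, for some $\Lambda,K>0$. Then, for every $t_0>0$,*
$$\liminf_{k\to\infty}\ \inf_{t\ge t_0,\ x\in\mathbf R}\ \frac1{t\sqrt k}\log\|u_t(x)^\pm\|_k\ge\frac\Lambda{3\sqrt2}.$$

*Proof.* By (1.3) we can choose $c>0$ such that $|\sigma(z)|\ge c$ whenever $z$ lies within $3c$ of the range of $u_0$. Fix $t_1\in(0,t_0)$. We will choose $\delta\in(0,t_1/2)$ small, independently of $t\ge t_0$, $x$ and $k\ge2$. Set
$$A:=\frac{2c}{\delta^2},\qquad\mu:=\Lambda\sqrt{\frac{k-1}8},\qquad\rho(s,y):=2\mu^2\operatorname{sech}^2(\mu(y-x))\,\mathbf 1_{\{s\ge t_1\}}.$$

*Step 1: the control.* On $\mathcal C:=\mathcal C(t,x)$ define
$$h:=\pm\frac A{\sigma(u)}\mathbf 1_{\{s\le\delta,\ |\sigma(u)|\ge c\}}+\frac{\rho u}{\sigma(u)}\mathbf 1_{\{|u|\ge K\}},$$
and let $h:=0$ elsewhere. The first term pushes the solution in the chosen direction. The second makes it grow exponentially.

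We have the nonrandom bound
$$\|h\|_{L^2}^2\le H:=\frac{2t\delta A^2}{c^2}+\frac{16\mu^3t}{3\Lambda^2}.$$
Let $Z:=\exp(\int h\,\mathrm dW-\frac12\|h\|_{L^2}^2)$ and $\mathrm dQ:=Z\,\mathrm dP$. For every $p\ge1$, comparison with the exponential martingale of $ph$ gives $\mathrm E[Z^p]\le e^{p(p-1)H/2}$. Hölder's inequality with $p=k/(k-1)$ then yields
$$\|u_t(x)^\pm\|_k\ge\mathrm E_Q[\pm u_t(x)]\exp\Big(-\frac H{2(k-1)}\Big).\tag{4.2}$$

Under $Q$ we have
$$u=U+\mathcal G[\sigma(u)h]+V,\tag{4.3}$$
where $V$ is the stochastic convolution of $\sigma(u)$ with a $Q$-white noise. Because $Z\in L^2(\mathrm P)$, the $Q$-moments of $u$ are bounded on $\mathcal C$. In particular $\mathrm E_QV=0$.

*Step 2: the initial push.* Consider the points of $\mathcal C$ with $s\le\delta$. There $|\mathcal G[\sigma(u)h]|\le A\delta^2/2=c$. If $\delta$ is small, then also $|U(s,y)-u_0(y)|\le c$, by uniform continuity.

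Let $S$ be the supremum of $\mathrm E_Q[\sigma(u)^2]$ over these points. Then $\mathrm E_Q[V^2]\le S\delta^2/4$ at these points, and (4.3) gives
$$\sqrt S\le\sup_y|\sigma(u_0(y))|+\mathrm{Lip}_\sigma\big(2c+\tfrac12\delta\sqrt S\big).$$
So $S$ is bounded by a constant that depends only on $\sigma$, $u_0$ and $c$, provided that $\delta\le1/\mathrm{Lip}_\sigma$. For small $\delta$, Chebyshev's inequality now shows that
$$Q\{|\sigma(u_s(y))|\ge c\}\ge Q\{|V(s,y)|\le c\}\ge\frac12.\tag{4.4}$$

*Step 3: growth of the mean.* Let $m(s,y):=\mathrm E_Q[\pm u_s(y)]-K$. Observe that
$$\mathrm E_Q\big[\pm u\,\mathbf 1_{\{|u|\ge K\}}\big]\ge m.$$
By (4.3) and (4.4), at every point of $\mathcal C$ with $s\ge t_1$,
$$m\ge-K-C_0(1+s)+\frac A2\int_0^\delta(s-r)\,\mathrm dr+\mathcal G[\rho m].$$
The third term is at least $cs/(2\delta)$. We make $\delta$ so small that this exceeds $1+K+C_0(1+s)$ for all $s\ge t_1$. Then $m\ge1+\mathcal G[\rho m]$ on $\mathcal C\cap\{s\ge t_1\}$.

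Lemma 2.1 and the second part of Theorem 1.3, applied from time $t_1$, give $m(t,x)\ge\frac13e^{\mu(t-t_1)}$. We insert this in (4.2) and use the identity $8\mu^3/(3\Lambda^2(k-1))=\mu/3$. The result is
$$\log\|u_t(x)^\pm\|_k\ge\mu\Big(\frac{2t}3-t_1\Big)-\frac{t\delta A^2}{c^2(k-1)}-\log3.$$
The lower limit in the proposition is therefore at least $(\Lambda/\sqrt8)(\frac23-t_1/t_0)$. Let $t_1\downarrow0$ to finish. $\square$

## 5. Proof of Theorem 1.2

By (1.3), Proposition 4.1 applies with every $\Lambda>\lambda$, and Proposition 4.2 applies with every $\Lambda\in(0,\lambda)$. This proves (1.4).

Now fix $t>0$ and let $\beta:=\lambda t/(3\sqrt2)$, so that
$$\frac4{27\beta^2}=\frac8{3\lambda^2t^2}=\alpha_*^{-3}.$$
All error terms below are uniform in $x$. Proposition 4.1 and Chebyshev's inequality, with $\sqrt k=2s/(3\beta)$, give
$$\log\mathrm P\Big\{\sup_{|y-x|\le1}|u_t(y)|>e^s\Big\}\le-ks+(\beta+o(1))k^{3/2}=-(1+o(1))\Big(\frac s{\alpha_*}\Big)^3.\tag{5.1}$$
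This contains the upper bound in (1.5).

For the lower bound we use the standard tilting argument. Let $X:=u_t(x)^\pm$ and $s_k:=\frac32\beta\sqrt k$. Fix $\varepsilon\in(0,\frac12)$. For $\eta\in(0,1)$, (1.4) implies that
$$\begin{aligned}
\log\mathrm E\big[X^k;X>e^{(1+\varepsilon)s_k}\big]&\le\beta k^{3/2}\big[(1+\eta)^{3/2}-\tfrac32\eta(1+\varepsilon)+o(1)\big],\\
\log\mathrm E\big[X^k;X<e^{(1-\varepsilon)s_k}\big]&\le\beta k^{3/2}\big[(1-\eta)^{3/2}+\tfrac32\eta(1-\varepsilon)+o(1)\big].
\end{aligned}$$
Apart from the $o(1)$ terms, both brackets equal $1-\frac32\eta\varepsilon+O(\eta^2)$. This is less than $1$ when $\eta$ is small. So both expectations are $o(\mathrm E[X^k])$, and for large $k$,
$$\mathrm P\big\{X\ge e^{(1-\varepsilon)s_k}\big\}\ge\frac12e^{-(1+\varepsilon)ks_k}\,\mathrm E[X^k]=\exp\Big(-(1+3\varepsilon+o(1))\Big(\frac{s_k}{\alpha_*}\Big)^3\Big).$$
Given a large $s$, choose the real number $k$ so that $(1-2\varepsilon)s_k=s$. Letting $s\to\infty$ and then $\varepsilon\downarrow0$ proves (1.5). $\square$

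## 6. Proof of Theorem 1.1

Let $R_n:=2^n$ and $\Xi_n:=\exp(\alpha(\log R_n)^{1/3})$.

Suppose first that $\alpha>\alpha_*$. By (5.1) and a union bound,
$$\mathrm P\Big\{\sup_{|x|\le R_{n+1}}|u_t(x)|>\Xi_n\Big\}\le R_n^{1-(\alpha/\alpha_*)^3+o(1)}.$$
These probabilities are summable. The Borel–Cantelli lemma and monotonicity in $R$ give the upper bound in part (1).

Now suppose that $0<\alpha<\alpha_*$, and define
$$\begin{aligned}
X_n&:=\operatorname{Leb}\{|x|\le R_n:\pm u_t(x)>\Xi_{n+1}\},\\
X_n'&:=\operatorname{Leb}\{|x|\le R_{n+1}:\pm u_t(x)>\Xi_n\}.
\end{aligned}$$
For $R\in[R_n,R_{n+1}]$, the Lebesgue measure in part (2) lies between $X_n$ and $X_n'$. By (1.5), both variables have mean $R_n^{1-(\alpha/\alpha_*)^3+o(1)}$, which grows geometrically in $n$.

By Lemma 3.1, only pairs of points within distance $2t$ contribute to the variance. Hence $\operatorname{Var}(X_n)\le4t\,\mathrm EX_n$, and likewise for $X_n'$. Chebyshev's inequality and the Borel–Cantelli lemma show that $X_n/\mathrm EX_n\to1$ and $X_n'/\mathrm EX_n'\to1$ almost surely. This proves part (2).

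In particular, the set in part (2) is nonempty for all large $R$. Letting $\alpha\uparrow\alpha_*$ along a sequence gives the lower bound in part (1). $\square$

## 7. Some final remarks

For the hyperbolic Anderson model, the second moment has Lyapunov exponent $\lambda/\sqrt{2\varkappa}$; see [6]. Combined with hypercontractivity, this bounds the limit in (1.4) by $\lambda/(2\sqrt{2\varkappa})$. Theorem 1.2 shows that this bound is too large by the factor $3/2$.

If $|\sigma(z)/z|$ has no limit, Propositions 4.1 and 4.2 still apply. They bound the high moments from above and below in terms of its upper and lower limits at infinity.

Proposition 2.2 uses the factorization $\partial_s^2-\partial_y^2=\partial_+\partial_-$ and the ordering of the line. We leave two questions open.

*Open problem 1.* Are static potentials still optimal for spatially correlated noise in dimensions two and three?

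*Open problem 2.* Can the $k$th moment Lyapunov exponent of the hyperbolic Anderson model be computed for a fixed $k>2$?
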